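\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\SU}{\mathrm{SU}}

\title[Log-Sobolev inequality for 2D lattice gauge theory]
{A short proof of the log-Sobolev inequality\\ for 2D lattice gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Piazza and Shen showed that two-dimensional $\SU(N)$ lattice Yang--Mills theory
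satisfies a volume-uniform log-Sobolev inequality at every coupling. We give a
short proof, which builds the field from independent random variables and
tensorizes entropy. It applies to every compact connected Lie group, including
$\mathrm U(1)$, and gives an explicit constant that is exponential in the
inverse coupling.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group with a bi-invariant metric and Haar
probability measure $\dif g$, and let $w$ be a continuous, strictly positive
probability density on $G$. Write $E_L^+$ and $\mathcal P_L^+$ for the
positively oriented edges and plaquettes of the torus
$(\mathbb Z/L\mathbb Z)^2$, and $U_p$ for the ordered product of the edge
variables, or their inverses, around a plaquette $p$. We study
\begin{equation}\label{eq:mu}
  \mu_L(\dif U)=\frac1{Z_L}\prod_{p\in\mathcal P_L^+}w(U_p)
  \prod_{e\in E_L^+}\dif U_e .
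\end{equation}
The Wilson measure $\mu_{L,N,\beta}$ is the case where $G=\SU(N)$ carries the
Hilbert--Schmidt metric and $w(g)$ is proportional to $e^{N\beta\Re\Tr g}$.

\begin{theorem}\label{thm:main}
Let $\kappa=\max w/\min w$, and let $C_G<\infty$ be the log-Sobolev constant of
Haar measure on $G$. For all $L\ge1$ and all smooth
$F\colon G^{E_L^+}\to\mathbb R$,
\begin{equation}\label{eq:main}
  \Ent_{\mu_L}(F^2)\le 2C\sum_{e\in E_L^+}\mu_L(|\nabla_eF|^2),
  \qquad C=48\,\kappa^4\,C_G .
\end{equation}
In particular, for all $N\ge2$ and $\beta\in\mathbb R$, the measures
$\mu_{L,N,\beta}$ satisfy this inequality with $C=96N^{-1}e^{8N^2|\beta|}$.
\end{theorem}

Our conventions are $\Ent_\nu(h)=\nu(h\log h)-\nu(h)\log\nu(h)$, and $\CLS(\nu)$
is the least $C$ for which the log-Sobolev inequality (LSI)
$\Ent_\nu(f^2)\le2C\nu(|\nabla f|^2)$ holds for all smooth $f$.

The LSI goes back to Gross \cite{Gross}. For compact spins it holds at all
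temperatures in one dimension \cite{Zeg}, and in higher dimensions it is tied to
mixing conditions \cite{SZ}. Shen, Zhu and Zhu \cite{SZZ} proved it for lattice
Yang--Mills theory at small $|\beta|$. The $\SU(N)$ case of
Theorem~\ref{thm:main}, with a larger constant, is the main result of Piazza and
Shen \cite{PS}. They integrate out large blocks, estimate two derivatives of the
resulting effective action, apply the Bakry--\'Emery criterion to it, and
reconnect the two scales by a covariance estimate.

The proof below needs none of these steps. We sample the edges one at a time
along a path through the plaquettes. At each step a coin decides whether the new
edge variable is computed from its neighbors or drawn afresh from Haar measure.
The field is then a function of independent inputs, so its entropy tensorizes.
Changing one input affects the field only up to the next fresh draw, and the
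distance to that draw has a geometric tail \emph{even conditionally on the
field}. This gives the theorem.

The ingredients have a long history. The coin is the splitting of a Doeblin
chain \cite{AN,Num}, or equally an auxiliary variable of Edwards--Sokal type
\cite{ES}. Splitting a constant off $w$ and integrating along a dual tree both
appear in \cite{PS}, where they serve to control convolutions. Shen \cite{Shen}
marks plaquettes by coins, with a bound conditional on the field, to prove decay
of correlations. Functional inequalities for images of product measures with a
random range of influence are developed in \cite{DG,CGT}, and entropy bounds are
averaged over auxiliary random clusters in \cite{CLV,BGPZ}. Our contribution is
to combine these ideas into a direct proof of \eqref{eq:main}.

Two features of dimension two are used: every edge borders just two plaquettes,
and after a single plaquette is deleted, each remaining plaquette can be
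assigned an edge of its own.

\begin{remark}
Curvature plays no role beyond the numerical value of $C_G$. Thus
Theorem~\ref{thm:main} covers $G=\mathrm U(1)$, which was left open in
\cite{PS}.
\end{remark}

We use only the following three standard facts.
\begin{itemize}
\item[(A)] \emph{Tensorization} \cite[Proposition~5.6]{Ledoux}. If $h\ge0$ is a
bounded function of finitely many independent random variables $\xi_e$, then
$\Ent(h)\le\sum_e\E\,\Ent_e(h)$, where $\Ent_e$ is the entropy in $\xi_e$ with
the other variables fixed.
\item[(B)] \emph{Bounded perturbation} \cite{HS}. If
$0<a\le\dif\tilde\nu/\dif\nu\le b$, then $\CLS(\tilde\nu)\le(b/a)\CLS(\nu)$.
\item[(C)] \emph{LSI for one copy of $G$.} The constant $C_G$ is finite
\cite{Rothaus}. For $\SU(N)$, whose Ricci curvature is $N/2$, one has
$C_G\le2/N$ \cite{BE}.
\end{itemize}

\section{Sampling along a path of plaquettes}

Let $n=L^2-1$. List the plaquettes as $p_1,\dots,p_{n+1}$ by running through the
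rows in alternating directions, and let $e_k$ be the edge crossed in going from
$p_k$ to $p_{k+1}$; see Figure~\ref{fig:path}. Call all other edges \emph{free}.
Since $e_k$ borders only $p_k$ and $p_{k+1}$,
\begin{equation}\label{eq:path}
  \text{the only edges of $p_k$ that are not free are $e_{k-1}$ and $e_k$,}
\end{equation}
where $e_0$ and $e_{n+1}$ are to be omitted. (If $L=1$, then $n=0$ and all sums
and products over $k$ below are empty.) We delete the last plaquette and work
with
\[
  \nu(\dif U)=\prod_{k=1}^n w(U_{p_k})\prod_{e\in E_L^+}\dif U_e .
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.75]
  \draw[gray!60] (0,0) grid (4,4);
  \foreach \x in {1,2,3} {\draw[red,very thick] (\x,0)--(\x,4);}
  \draw[red,very thick] (3,1)--(4,1) (0,2)--(1,2) (3,3)--(4,3);
  \draw[->,dashed,thick] (.5,.5)--(3.5,.5)--(3.5,1.5)--(.5,1.5)
     --(.5,2.5)--(3.5,2.5)--(3.5,3.5)--(.5,3.5);
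  \node[left] at (0,.5) {$p_1$};
  \node[left] at (0,3.5) {$p_{n+1}$};
\end{tikzpicture}
\caption{The path for $L=4$. It crosses $e_1,\dots,e_n$ (thick, red). The thin
edges are free.}
\label{fig:path}
\end{figure}

Define a probability density $q$ on $\{0,1\}\times G$ by
\[
  q(0,g)=\min w,\qquad q(1,g)=w(g)-\min w .
\]
Take independent inputs $(\xi_e)_{e\in E_L^+}$, where $\xi_e$ is Haar
distributed if $e$ is free, and $\xi_{e_k}=(\sigma_k,V_k)$ has density $q$. Put
$U_e=\xi_e$ on the free edges. Then, for $k=1,\dots,n$ in turn, choose $U_{e_k}$
so that
\begin{equation}\label{eq:rule}
  U_{e_k}=V_k\quad\text{if }\sigma_k=0,
  \qquad\qquad
  U_{p_k}=V_k\quad\text{if }\sigma_k=1 .
\end{equation}
By \eqref{eq:path}, $U_{p_k}=A_kU_{e_k}^{\pm1}B_k$, where $A_k$ and $B_k$ are
known before step $k$. So the second equation determines $U_{e_k}$, as a product
of $V_k$ and the other three edge variables of $p_k$, each possibly inverted.

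\begin{lemma}\label{lem:law}
The field $U$ has law $\nu$. Moreover:
\begin{itemize}
\item[(i)] given all inputs except $\xi_e$, the variable $U_e$ has a density
with values in $[\min w,\max w]$;
\item[(ii)] $\Prob(\sigma_j=\dots=\sigma_k=1\mid U)\le(1-1/\kappa)^{k-j+1}$ for
$1\le j\le k\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
Given the inputs used before step $k$, the pair $(\sigma_k,U_{e_k})$ has density
\[
  (s,u)\mapsto q(s,A_ku^{\pm1}B_k).
\]
For $s=0$ this holds because $q(0,\cdot)$ is constant, and for $s=1$ because
$u\mapsto A_ku^{\pm1}B_k$ preserves Haar measure. Summing over $s$ shows that
$U_{e_k}$ has density $w(A_ku^{\pm1}B_k)$. The later inputs are independent of
the inputs used so far, so (i) holds for $e_k$. For a free edge the density is
$1\in[\min w,\max w]$.

Multiplying the conditional densities, $(\sigma,U)$ has density
$\prod_{k=1}^n q(\sigma_k,U_{p_k})$. Summing over $\sigma$ gives $U\sim\nu$.
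The product form also shows that the $\sigma_k$ are independent given $U$, with
\[
  \Prob(\sigma_k=1\mid U)=1-\frac{\min w}{w(U_{p_k})}\le1-\frac1\kappa .
  \qedhere
\]
\end{proof}

\section{The effect of changing one input}

Fix a smooth $F$. For an edge $e$ and $g\in G$, run the construction again, but
assign the value $g$ to $e$ instead of using $\xi_e$. Let $f_e(g)$ be the value
of $F$ at the resulting field. Then $f_e$ is a smooth function on $G$, it is
determined by the inputs other than $\xi_e$, and
\begin{equation}\label{eq:fe}
  F(U)=f_e(U_e).
\end{equation}

\begin{lemma}\label{lem:grad}
Let $T_j=\sum_{k=j}^n\sigma_j\cdots\sigma_k\,|\nabla_{e_k}F(U)|$. For every edge
$e$,
\[
  |\nabla f_e(U_e)|\le|\nabla_eF(U)|+\sum_{j\le n:\ e\in p_j}T_j .
\]
\end{lemma}

\begin{proof}
Let $g$ pass through $U_e$ at unit speed, in any direction. Free edges other
than $e$ do not move. Let $s_k$ be the speed at that instant of the variable on
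$e_k$, with the convention $s_k=0$ if $k=0$ or $e_k=e$. We claim that
\[
  s_k\le\sigma_k\big(s_{k-1}+\mathbf 1_{\{e\in p_k\}}\big).
\]
If $e_k=e$ or $\sigma_k=0$, then $s_k=0$. Otherwise the variable on $e_k$ is a
product of the constant $V_k$ and the other three edge variables of $p_k$, up to
inversions. By \eqref{eq:path}, only $e$ and $e_{k-1}$ can move among these
three edges. For a bi-invariant metric, inversion preserves speed, and the speed
of a product is at most the sum of the speeds of its factors. This proves the
claim.

Iterating gives $s_k\le\sum_{j\le k:\,e\in p_j}\sigma_j\cdots\sigma_k$. By the
chain rule, the derivative of $f_e$ in the chosen direction is at most
$|\nabla_eF(U)|+\sum_ks_k|\nabla_{e_k}F(U)|$, and the lemma follows.
\end{proof}

\section{Proof of the main theorem}

Apply (A) to $F(U)^2$ as a function of the inputs. By \eqref{eq:fe},
$\Ent_e(F(U)^2)$ is the entropy of $f_e^2$ under the conditional law of $U_e$.
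By Lemma~\ref{lem:law}(i) and (B), this law has log-Sobolev constant at most
$\kappa C_G$. Hence
\begin{equation}\label{eq:tensor}
  \Ent_\nu(F^2)\le2\kappa C_G\sum_e\E|\nabla f_e(U_e)|^2
  \le2\kappa C_G\Big(3\sum_e\nu(|\nabla_eF|^2)+12\sum_{j=1}^n\E\, T_j^2\Big).
\end{equation}
The second step is Lemma~\ref{lem:grad}: its right side has at most three terms,
and each $T_j$ occurs for four edges $e$.

Put $\rho=\sqrt{1-1/\kappa}$ and $a_k=\nu(|\nabla_{e_k}F|^2)^{1/2}$.
Conditioning on $U$ and using Lemma~\ref{lem:law}(ii), the $k$-th term of $T_j$
has $L^2$ norm at most $\rho^{k-j+1}a_k$. The triangle inequality in $L^2$ and
Young's convolution inequality give
\[
  \sum_{j=1}^n\E\, T_j^2
  \le\sum_{j=1}^n\Big(\sum_{k=j}^n\rho^{k-j+1}a_k\Big)^2
  \le\Big(\frac\rho{1-\rho}\Big)^2\sum_{k=1}^na_k^2
  \le(2\kappa-1)^2\sum_e\nu(|\nabla_eF|^2),
\]
where we used $1/(1-\rho)=(1+\rho)\kappa\le2\kappa$. Since
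$3+12(2\kappa-1)^2\le48\kappa^2$, \eqref{eq:tensor} yields
$\CLS(\nu)\le48\kappa^3C_G$.

Finally, $\dif\mu_L/\dif\nu$ is proportional to $w(U_{p_{n+1}})$, so by (B)
restoring the last plaquette costs one more factor $\kappa$. This proves
\eqref{eq:main}. For the Wilson measure, $|\Re\Tr g|\le N$ gives
$\kappa\le e^{2N^2|\beta|}$, and $C_G\le2/N$ by (C). \qed

\section{Discussion of the growth in $\beta$}

The proof of Theorem~\ref{thm:main} is complete, and we close with a comment on
the size of the constant. The argument of \cite{PS}, as written, gives a
constant that is doubly exponential in $|\beta|$. That paper also exhibits a
lower bound of order $\beta^{1/3}$ when $4$ divides $N$. For $N\ge5$ and large
positive $\beta$, the single exponential in Theorem~\ref{thm:main} is the true
behavior, up to the constant in the exponent.

\begin{proposition}
For each $N\ge5$ there is $c>0$ such that
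$\liminf_{L\to\infty}\CLS(\mu_{L,N,\beta})\ge e^{c\beta}$ for all sufficiently
large $\beta$.
\end{proposition}

\begin{proof}
We first reduce to one plaquette. Under $\nu$, the variable $U_{p_1}$ has
density $w$, by the proof of Lemma~\ref{lem:law}. Except on an event of
probability $(1-\min w)^{n-1}$, there is a largest $\tau\in\{2,\dots,n\}$ with
$\sigma_\tau=0$. Condition on $\sigma$ and on all the remaining inputs except
$V_\tau$. Then $U_{p_1}$ is fixed and $V_\tau$ is Haar distributed. By
\eqref{eq:path} and \eqref{eq:rule}, $U_{p_{n+1}}=AV_\tau^{\pm1}B$ with $A,B$
fixed, so $w(U_{p_{n+1}})$ has conditional mean $1$. Therefore
\[
  \nu\big(h(U_{p_1})\,w(U_{p_{n+1}})\big)\longrightarrow\int hw\,\dif g
  \qquad(L\to\infty)
\]
for bounded $h$. Dividing by the case $h=1$, the law of $U_{p_1}$ under $\mu_L$
converges to $w\,\dif g$. For $F=f(U_{p_1})$ and $L\ge2$ we have
$\sum_e|\nabla_eF|^2=4|\nabla f(U_{p_1})|^2$, and thus
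\[
  \liminf_{L\to\infty}\CLS(\mu_L)\ge\tfrac14\CLS(w\,\dif g).
\]

Now let $\chi=\Re\Tr$ and $z=e^{2\pi i/N}I$. For $X\in\mathfrak{su}(N)$,
\[
  \chi(ze^X)=\cos(2\pi/N)\big(N-\tfrac12\|X\|^2\big)+O(\|X\|^3).
\]
Since $0<\cos(2\pi/N)<1$, the point $z$ is a strict local maximum of $\chi$ but
not a global one. Fix a closed ball $D$ around $z$ on which $z$ is the only
maximizer, and a smooth $f$ supported in $D$ with $f=1$ near $z$. For some
$\varepsilon>0$ we have $\chi\le\chi(z)-2\varepsilon$ on the support of
$\nabla f$, while $\chi\ge\chi(z)-\varepsilon$ near $z$. Hence
\[
  \int|\nabla f|^2w\,\dif g\le Ke^{-\varepsilon N\beta}\int f^2w\,\dif g
\]
with $K$ independent of $\beta>0$. Also $m=\int_Dw\,\dif g\to0$ as
$\beta\to\infty$, because $\chi(z)<N$. As in \cite[Section~7]{PS}, Jensen's
inequality on $D$ gives $\Ent_{w\,\dif g}(f^2)\ge\log(1/m)\int f^2w\,\dif g$. So
$\CLS(w\,\dif g)\ge e^{\varepsilon N\beta}/(2K)$ for large $\beta$.
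\end{proof}

\begin{thebibliography}{BGPZ26}

\bibitem[AN78]{AN}
K.~B. Athreya and P.~Ney.
A new approach to the limit theory of recurrent Markov chains.
\emph{Trans. Amer. Math. Soc.} \textbf{245} (1978), 493--501.

\bibitem[B\'E85]{BE}
D.~Bakry and M.~\'Emery.
Diffusions hypercontractives.
\emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. \textbf{1123},
Springer, 1985, 177--206.

\bibitem[BGPZ26]{BGPZ}
A.~Blanca, R.~Gheissari, H.~Park and X.~Zhang.
Rapid mixing of Potts Glauber dynamics throughout uniqueness.
arXiv:2610.42059 (2026).

\bibitem[CGT26]{CGT}
J.-R. Chazottes, S.~Gallo and D.~Takahashi.
Finitary coding and Gaussian concentration for random fields.
arXiv:2602.14618 (2026).

\bibitem[CLV21]{CLV}
Z.~Chen, K.~Liu and E.~Vigoda.
Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional
expansion. \emph{Proc. 53rd ACM STOC} (2021).

\bibitem[DG20]{DG}
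M.~Duerinckx and A.~Gloria.
Multiscale functional inequalities in probability: constructive approach.
\emph{Ann. H. Lebesgue} \textbf{3} (2020). arXiv:1711.03152.

\bibitem[ES88]{ES}
R.~G. Edwards and A.~D. Sokal.
Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and
Monte Carlo algorithm. \emph{Phys. Rev. D} \textbf{38} (1988), 2009--2012.

\bibitem[Gro75]{Gross}
L.~Gross.
Logarithmic Sobolev inequalities.
\emph{Amer. J. Math.} \textbf{97} (1975), 1061--1083.

\bibitem[HS87]{HS}
R.~Holley and D.~Stroock.
Logarithmic Sobolev inequalities and stochastic Ising models.
\emph{J. Statist. Phys.} \textbf{46} (1987), 1159--1194.

\bibitem[Led01]{Ledoux}
M.~Ledoux.
\emph{The Concentration of Measure Phenomenon}.
Math. Surveys Monogr. \textbf{89}, Amer. Math. Soc., 2001.

\bibitem[Num78]{Num}
E.~Nummelin.
A splitting technique for Harris recurrent Markov chains.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{43} (1978), 309--318.

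\bibitem[PS26]{PS}
J.~Piazza and H.~Shen.
Log-Sobolev inequality for 2D $\SU(N)$ lattice gauge theory at all couplings.
arXiv:2610.35286 (2026).

\bibitem[Rot81]{Rothaus}
O.~S. Rothaus.
Diffusion on compact Riemannian manifolds and logarithmic Sobolev inequalities.
\emph{J. Funct. Anal.} \textbf{42} (1981), 102--109.

\bibitem[She26]{Shen}
H.~Shen.
Anisotropic lattice Yang--Mills: mass gap at semi-strong couplings.
arXiv:2611.39042 (2026).

\bibitem[SZ92]{SZ}
D.~W. Stroock and B.~Zegarli\'nski.
The equivalence of the logarithmic Sobolev inequality and the
Dobrushin--Shlosman mixing condition.
\emph{Comm. Math. Phys.} \textbf{144} (1992), 303--323.

\bibitem[SZZ23]{SZZ}
H.~Shen, R.~Zhu and X.~Zhu.
A stochastic analysis approach to lattice Yang--Mills at strong coupling.
\emph{Comm. Math. Phys.} \textbf{400} (2023), 805--851.

\bibitem[Zeg90]{Zeg}
B.~Zegarli\'nski.
Log-Sobolev inequalities for infinite one dimensional lattice systems.
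\emph{Comm. Math. Phys.} \textbf{133} (1990), 147--162.

\end{thebibliography}

\end{document}
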